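# Steady falling drops with arbitrary density contrast, at large Reynolds number and at large Bond number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct steadily falling or rising drops for the two-phase Navier–Stokes equations in $\mathbb R^3$ with surface tension, without assuming that the densities are close. A solution exists whenever the Archimedes number $A$ and the Bond number $B$ satisfy $AB(1+A)^7(1+B)^{11}\le\varepsilon$, where $\varepsilon$ depends only on the viscosity ratio. Either number may be arbitrarily large, and so may the Reynolds number of the drop. The interface is real analytic. We also prove the Taylor–Acrivos formula for the shape of the drop and extend it to finite Bond number.

## 1. Introduction

### The problem

A drop with density $\rho_1$, viscosity $\mu_1$ and volume $\frac{4\pi}3R_0^3$ moves under gravity $\mathbf g$ through an unbounded liquid with density $\rho_2\ne\rho_1$ and viscosity $\mu_2$. The surface tension is $\sigma>0$. Let $e$ be the direction of $(\rho_1-\rho_2)\mathbf g$. We measure lengths in units of $R_0$ and velocities in units of $|\rho_1-\rho_2||\mathbf g|R_0^2/\mu_2$, and set
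$$
\kappa=\frac{\mu_1}{\mu_2},\qquad a_i=\frac{\rho_i|\rho_1-\rho_2||\mathbf g|R_0^3}{\mu_2^2},\qquad A=\max(a_1,a_2),\qquad B=\frac{|\rho_1-\rho_2||\mathbf g|R_0^2}{\sigma}.
$$

Let $\Omega_1$ be the drop, $\Omega_2$ its exterior and $\Gamma$ the interface. Let $n$ be the normal pointing into $\Omega_2$, and $H=\operatorname{div}_\Gamma n$. Brackets $[\,\cdot\,]$ denote the inner trace minus the outer trace. Put $(m,a)=(\kappa,a_1)$ in $\Omega_1$ and $(m,a)=(1,a_2)$ in $\Omega_2$. Write
$$E(v)=\tfrac12(\nabla v+\nabla v^\top),\qquad T(v,p)=2mE(v)-pI.$$
After subtraction of the outer hydrostatic pressure, a drop moving steadily with the unknown velocity $\lambda e$ is described by
$$
\begin{aligned}
&a\,(v-\lambda e)\cdot\nabla v-\operatorname{div}T(v,p)=e\,\mathbf 1_{\Omega_1},\qquad \operatorname{div}v=0 &&\text{in }\Omega_1\cup\Omega_2,\\
&[v]=0,\qquad (v-\lambda e)\cdot n=0,\qquad B\,[Tn]=-Hn &&\text{on }\Gamma,\\
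&|\Omega_1|=4\pi/3,\qquad v(x)\to0\ \text{ as }|x|\to\infty .
\end{aligned}\tag{1.1}
$$
The Reynolds number of the drop is $\mathrm{Re}=a_2\lambda$, and its Weber number is $a_2B\lambda^2$.

### Previous results

Bemelmans [1] studied this problem for small data, and Solonnikov [10] for nearly equal densities. The best existence theorem known to me is due to Eiter, Kyed and Shibata [2, Theorem 2.1]. Their system is (1.1) up to scaling, a normalisation of the pressure and a translation. With the other parameters fixed and $|\rho_1-\rho_2|$ sufficiently small, they obtain a smooth axisymmetric solution with $\lambda\neq0$ and with the properties in Theorem 1(iii) below. These results perturb the state of rest. In the regime of [2], both $A$ and $B$ tend to zero.

For a rigid body, steady fall is known without smallness assumptions (Weinberger [12]). For inviscid drops without gravity, solutions at small Weber number were constructed in [8, 4]. For viscous drops, Taylor and Acrivos [11] found the leading deformation by formal matched asymptotics.

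### New results

Let $S$ be the unit sphere, and write $r=|x|$, $\omega=x/r$, $z=e\cdot\omega$. A function or vector field is *symmetric* if it is invariant, respectively equivariant, under all orthogonal maps fixing $e$. For vector fields this means axisymmetric without swirl. For a small function $\eta$ on $S$ put
$$R_\eta=(1+3\eta)^{1/3},\qquad \Gamma_\eta=\{R_\eta(\omega)\,\omega:\omega\in S\}.$$
The volume constraint becomes $\int_S\eta=0$.

**Theorem 1.** *For every $\kappa>0$ there are $\varepsilon,c,C>0$, depending only on $\kappa$, with the following property. If $a_1,a_2,B>0$ satisfy*
$$AB\,(1+A)^7(1+B)^{11}\le\varepsilon,\tag{1.2}$$
*then (1.1) has a symmetric solution with $\Gamma=\Gamma_\eta$ such that:*

*(i) The interface is strictly convex and real analytic, and $v,p$ are real analytic up to $\Gamma$ from both sides. Moreover,*
$$\|\eta\|_{H^{9/2}(S)}\le C\,AB\,(1+A)^7(1+B)^5.\tag{1.3}$$

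*(ii) The speed satisfies $c/(1+A)\le\lambda\le C$. If $a_2\ge1$, then*
$$\mathrm{Re}\ge c\,\min\bigl\{\log a_2,\ \sqrt{a_2}\,(1+a_2/a_1)^{-2}\bigr\}.\tag{1.4}$$

*(iii) For every $q\in(1,2)$ we have, in each phase,*
$$v\in L^{2q/(2-q)},\qquad \nabla v\in L^{4q/(4-q)},\qquad e\cdot\nabla v,\ \nabla^2v,\ \nabla p\in L^q.$$
*If $\mathcal O$ is the Oseen fundamental tensor for $-\Delta-a_2\lambda\,e\cdot\nabla$, then for every $\delta>0$,*
$$v(x)=\tfrac{4\pi}3\,\mathcal O(x)e+O(|x|^{-3/2+\delta})\qquad\text{as }|x|\to\infty .$$

Theorem 1 contains the main theorem of [2]. It also gives the following, for **any** two distinct densities.

* For arbitrary viscosities, gravity and volume, a steady drop exists once $\sigma$ is large enough. By (1.4), arbitrarily large Reynolds numbers occur at every fixed density ratio and viscosity ratio.
* For arbitrary gravity and volume, and for any surface tension $\sigma>0$ however small, a steady drop exists once the viscosities are large enough, their ratio being fixed.
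* For any two liquids, every sufficiently small drop has a steady motion.

The second theorem identifies the deformation. Let $P_2=(3z^2-1)/2$, and set
$$\lambda_0=\frac{2(1+\kappa)}{3(2+3\kappa)},$$
$$
W=\frac{a_2\lambda_0^2}{(1+\kappa)^3}\Bigl(\frac{81}{80}\kappa^3+\frac{57}{20}\kappa^2+\frac{103}{40}\kappa+\frac34-\Bigl(\frac{a_1}{a_2}-1\Bigr)\frac{1+\kappa}{12}\Bigr).\tag{1.5}
$$
Let $L_B$ be the explicit tridiagonal operator (3.4) below.

**Theorem 2.** *Fix $\kappa$ and $B_0$. As $A\to0$, uniformly for $0<B\le B_0$, the solutions constructed in Theorem 1 satisfy*
$$\lambda\to\lambda_0,\qquad \eta=-BW\,L_B^{-1}P_2+o(AB)\quad\text{in }C^3(S).$$

Since $L_0P_2=4P_2$, letting also $B\to0$ gives $R_\eta=1-\frac14BWP_2+o(AB)$. This is the formula of [11]. In particular, the factor $AB$ in (1.3) is sharp. The exponents $7$ and $11$ are not optimised, and we make no claim about uniqueness or stability.

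The proof has three main ingredients.

1. The stress on a freely translating drop is controlled by unweighted Sobolev norms of the force, independently of its support (Lemma 3). This replaces Oseen theory in the construction.
2. The linearised shape operator at the Hadamard–Rybczynski drop is invertible for every $B$ (Proposition 5).
3. A fixed-point scheme that preserves the energy identity removes any smallness condition on the flow (Section 4).

## 2. The Stokes problem for a prescribed shape

### Notation and standard tools

Constants depend only on $\kappa$ unless stated otherwise. We write $D_t=\{r<t\}$, and $\|\cdot\|_q$ for the norm of $L^q(\mathbb R^3)$. Spaces $H^k$ of velocities, pressures and forces are understood phase by phase. The space $\dot H^1=\{v\in L^6(\mathbb R^3):\nabla v\in L^2(\mathbb R^3)\}$ is understood globally, so its elements have no jump.

Let $Y_l$ be the $L^2(S)$-normalised Legendre polynomials in $z$. Define
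$$Z^s=\Bigl\{\eta=\sum_{l\ge2}\eta_lY_l:\ |\eta|_s^2:=\sum_{l\ge2} l^{2s}\eta_l^2<\infty\Bigr\}\subset H^s(S).$$
The projection $\Pi$ removes the modes $l=0,1$ of a symmetric function. Shapes will satisfy $\eta\in Z^{9/2}$ and $|\eta|_{9/2}\le\delta_0$, where $\delta_0=\delta_0(\kappa)$ is small. Since $H^{9/2}(S)\subset C^{3,1/2}(S)$, these shapes are strictly convex.

Let $Q_\eta(v,\varphi)=\int2mE(v):E(\varphi)$, with the phases determined by $\Gamma_\eta$. This form is uniformly coercive on solenoidal fields in $\dot H^1$, because $2\|E(v)\|_2^2=\|\nabla v\|_2^2$ for such fields. Define
$$V_\eta=\{v\in\dot H^1\text{ symmetric}:\ \operatorname{div}v=0,\ (v-\lambda e)\cdot n=0\text{ on }\Gamma_\eta\text{ for some }\lambda=\lambda(v)\in\mathbb R\}.$$
A solenoidal field tangent to $\Gamma_\eta$ has mean zero on $\Omega_1$. Hence, for $v\in V_\eta$,
$$
\tfrac{4\pi}3\lambda(v)=\int_{\Omega_1}e\cdot v,\qquad|\lambda(v)|\le C\|\nabla v\|_2,\qquad\|v-\lambda(v)e\|_{H^1(D_3)}\le C\|\nabla v\|_{L^2(D_3)}.\tag{2.1}
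$$

We use three standard tools.

**Solenoidal cut-off.** Fix a radial $\chi\in C_c^\infty(D_{5/2})$ with $0\le\chi\le1$ and $\chi=1$ near $\overline{D_2}$. Let $\mathcal B$ be Bogovskii's right inverse of the divergence on $\Sigma=\{2<r<5/2\}$, averaged over the symmetry group. It maps mean-zero functions in $H_0^k(\Sigma)$ boundedly into $H_0^{k+1}(\Sigma)$ [3, §III.3]. For $U$ solenoidal in $D_3$, the field
$$\mathcal CU=\chi U-\mathcal B(U\cdot\nabla\chi)$$
is solenoidal, is compactly supported, and equals $U$ on $D_2$. Rescaling $\mathcal C$ to large radii shows that compactly supported fields are dense in $V_\eta$, and in the solenoidal subspace of $\dot H^1$.

**Interior estimates** [3, §IV.4]. If $(v,p)$ solves the Stokes system with force $f$ in a ball or shell $K'$, and $K\Subset K'$, then
$$\|\nabla v\|_{H^{k+1}(K)}+\|\nabla p\|_{H^k(K)}\le C_{K,K',k}\bigl(\|f\|_{H^k(K')}+\|\nabla v\|_{L^2(K')}\bigr).$$

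**Regularity at the sphere** [2, Theorems 5.3 and 5.4]. Let $f\in H^k\cap L^{6/5}$, and let $h\in H^{k+1/2}(S)$ be tangential. Suppose that $w\in\dot H^1$ is solenoidal, that $w\cdot n$ is smooth on $S$, and that $Q_0(w,\varphi)=\int f\cdot\varphi+\int_Sh\cdot\varphi$ for all solenoidal test fields tangent to $S$. Then there is a pressure $q$ such that $\nabla^2w,\nabla q\in H^k$, $-\operatorname{div}T(w,q)=f$ and $[Tn]_{\rm tan}=h$.

### Change of variables

Fix a bounded, symmetry-preserving extension operator $\mathcal E:H^{9/2}(S)\to H^5(\mathbb R^3)$ whose values are supported in $\{\frac12<r<\frac32\}$. Then $\Phi_\eta(x)=(1+\mathcal E(R_\eta-1)(x))\,x$ is a diffeomorphism taking $S$ to $\Gamma_\eta$. For $w\in V_0$ define $\mathcal P_\eta w$ by
$$(\mathcal P_\eta w-\lambda(w)e)\circ\Phi_\eta=\frac{\nabla\Phi_\eta}{\det\nabla\Phi_\eta}\,(w-\lambda(w)e).$$
By the Piola identity, $\mathcal P_\eta:V_0\to V_\eta$ is an isomorphism. It preserves $\lambda$ and changes nothing outside $D_{3/2}$. Functions in $H^4$ are multipliers of $H^j$ for $0\le j\le4$. Therefore $\mathcal P_\eta$ and its inverse are uniformly bounded in the norms $\|\nabla\cdot\|_{H^k}$ for $0\le k\le3$.

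### The linear estimates

For symmetric, compactly supported $f\in L^2$, the Lax–Milgram lemma gives a unique $v\in V_\eta$ with
$$Q_\eta(v,\varphi)=\int f\cdot\varphi\qquad\text{for all }\varphi\in V_\eta.\tag{2.2}$$

**Lemma 3.** *Suppose also that $f\in H^k$, where $k\in\{0,1,2\}$. There are a pressure $p$, unique up to a constant in each phase, and a scalar function $F$ on $\Gamma_\eta$ such that*
$$-\operatorname{div}T(v,p)=f,\qquad[Tn]=Fn,\qquad\int_{\Gamma_\eta}F\,e\cdot n=0.\tag{2.3}$$
*With constants independent of $\eta$ and of the support of $f$,*
$$\|\nabla v\|_{H^{k+1}}+\|\nabla p\|_{H^k}\le C(\|f\|_{H^k}+\|\nabla v\|_2),\tag{2.4}$$
$$\|v-\lambda(v)e\|_{H^{k+2}(D_2)}+\|\nabla p\|_{H^k(D_2)}\le C\|f\|_{H^k}.\tag{2.5}$$
*In particular, $N_\eta f:=\Pi(F\circ\Phi_\eta)$ satisfies $|N_\eta f|_{5/2}\le C\|f\|_{H^2}$.*

*For $f=e\mathbf 1_{\Omega_1}$, the pulled-back solution depends smoothly on $\eta$, and so does $\mathcal F(\eta):=N_\eta(e\mathbf 1_{\Omega_1})\in Z^{5/2}$.*

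*Proof.* **Step 1: an isomorphism.** Let $\mathcal X^k$ consist of the symmetric pairs $(w,q)$ with
$$w\in V_0,\qquad\nabla w\in H^{k+1},\qquad\nabla q\in H^k,\qquad\operatorname{div}T(w,q)\in L^{6/5}.$$
Pressures are taken modulo a constant in each phase, and $\mathcal X^k$ carries the natural Banach norm. Let $\mathcal Y^k$ be the symmetric part of $(H^k\cap L^{6/5})\times H^{k+1/2}_{\rm tan}(S)\times\mathbb R$. With $v=\mathcal P_\eta w$, $p=q\circ\Phi_\eta^{-1}$ and $T=T(v,p)$, define
$$\mathcal S_\eta(w,q)=\Bigl(-(\operatorname{div}T)\circ\Phi_\eta,\ \ \bigl(\nabla\Phi_\eta^\top\,([Tn]\circ\Phi_\eta)\bigr)_{\rm tan},\ \ \int_{\Gamma_\eta}e\cdot[Tn]\Bigr).$$
The second component vanishes exactly when $[Tn]$ is normal to $\Gamma_\eta$. Integration by parts and density give, for every solenoidal $\varphi\in\dot H^1$,
$$Q_\eta(v,\varphi)=-\int\operatorname{div}T\cdot\varphi+\int_{\Gamma_\eta}[Tn]\cdot\varphi.\tag{2.6}$$
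Thus $\mathcal S_0(w,q)=(f,h,t)$ implies
$$Q_0(w,\varphi)=\int f\cdot\varphi+\int_Sh\cdot(\varphi-\lambda(\varphi)e)+t\lambda(\varphi)\qquad(\varphi\in V_0),$$
and so $\mathcal S_0$ is injective.

Conversely, for given data this identity has a solution $w\in V_0$ by Lax–Milgram. By averaging, it also holds for non-symmetric solenoidal $\varphi$ tangent to $S$. Regularity at the sphere gives $(w,q)\in\mathcal X^k$ whose image has first components $f$ and $h$. Taking $\varphi=\mathcal Ce$ shows that the third component is $t$. Hence $\mathcal S_0:\mathcal X^k\to\mathcal Y^k$ is an isomorphism.

The operator $\mathcal S_\eta$ differs from $\mathcal S_0$ only in $D_{3/2}$. There it is built from derivatives, traces, and multiplications by smooth functions of $\nabla\Phi_\eta\in I+H^4$ and of its trace in $H^{7/2}(S)$. These are multipliers of all the spaces involved. Thus $\eta\mapsto\mathcal S_\eta$ is a smooth map into $\mathcal L(\mathcal X^k,\mathcal Y^k)$. For small $\delta_0$, the inverse exists, is uniformly bounded, and is smooth in $\eta$.

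By (2.6), $\mathcal S_\eta^{-1}(f\circ\Phi_\eta,0,0)$ gives the solution of (2.2). This proves (2.3). It also proves the last assertion, since $(e\mathbf 1_{\Omega_1})\circ\Phi_\eta=e\mathbf 1_{D_1}$ does not depend on $\eta$.

**Step 2: localisation.** Put $u=v-\lambda(v)e$ and $K=\|f\|_{H^k(D_3)}+\|\nabla v\|_{L^2(D_3)}$. Normalise $p$ to have mean zero on $\Sigma$. By (2.1) and the interior estimates,
$$\|u\|_{H^{k+2}(\Sigma)}+\|p\|_{H^{k+1}(\Sigma)}\le CK.$$
Hence $(\mathcal Cu,\chi p)$ solves (2.3) with a force supported in $D_3$ whose $H^k$ norm is at most $CK$. Step 1 yields
$$\|u\|_{H^{k+2}(D_2)}+\|\nabla p\|_{H^k(D_2)}\le CK.\tag{2.7}$$
Cover $\mathbb R^3\setminus D_2$ by balls of radius $1/8$ whose doubles have bounded overlap and avoid $\Gamma_\eta$. Summing the squared interior estimates and adding (2.7) gives (2.4).

**Step 3: removal of the lower-order term.** By (2.7), estimate (2.5) will follow from
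$$\|\nabla v\|_{L^2(D_3)}\le C\|f\|_2.\tag{2.8}$$
Let $U\in\dot H^1$ solve the whole-space Stokes system with viscosity $1$ and force $f$. The Fourier transform gives $\|\nabla^2U\|_2\le C\|f\|_2$. Consequently
$$\|\nabla U\|_{L^2(D_3)}\le C\|\nabla U\|_6\le C\|f\|_2.$$
By symmetry, the mean $\bar U$ of $U$ on $D_3$ is a multiple of $e$. Set $U_1=\mathcal C(U-\bar U)$. Poincaré's inequality gives $\|\nabla U_1\|_2\le C\|f\|_2$.

The field $U-U_1$ equals $\bar U$ on $D_2$. It therefore belongs to $V_\eta$ and has no strain in the drop. It follows that
$$Q_\eta(v-U+U_1,\varphi)=\int2E(U_1):E(\varphi)\qquad(\varphi\in V_\eta).$$
Coercivity gives $\|\nabla(v-U+U_1)\|_2\le C\|f\|_2$, and (2.8) follows. ∎

## 3. The linearised shape operator

The curvature of $\Gamma_\eta$ is given by
$$H\circ\Phi_\eta=\frac2{\sqrt{R_\eta^2+|\nabla_SR_\eta|^2}}-\frac1{R_\eta}\operatorname{div}_S\frac{\nabla_SR_\eta}{\sqrt{R_\eta^2+|\nabla_SR_\eta|^2}}.$$
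Hence $\mathcal H(\eta):=\Pi(H\circ\Phi_\eta)$ is smooth with values in $Z^{5/2}$. It satisfies $\mathcal H(0)=0$ and $\mathcal H'(0)=-\Delta_S-2$. For $B\ge0$ define
$$L_B=\mathcal H'(0)+B\,\mathcal F'(0):Z^{9/2}\to Z^{5/2}.$$
Both terms turn out to have order two. We compute $L_B$ in the Legendre basis, as in the linear stability analysis of Kojima, Hinch and Acrivos [7].

### Stokes flows for the sphere

Put
$$\theta=\frac\kappa{1+\kappa},\qquad\gamma=\frac1{3(2+3\kappa)}=\frac{\lambda_0}{2(1+\kappa)}.$$
Let $Y$ be a symmetric spherical harmonic of degree $l\ge1$, and let $\Lambda=l(l+1)$. Consider the solenoidal field
$$\varphi_Y=f_l(r)\,Y\omega+g_l(r)\,\nabla_SY,\qquad g_l=(rf_l'+2f_l)/\Lambda.$$
The radial profiles $r^{l-1}$, $r^{l+1}$, $r^{-l}$, $r^{-l-2}$ give Lamb's classical solutions of the homogeneous Stokes system. Their pressures are, respectively,
$$0,\qquad m\frac{4l+6}l\,r^lY,\qquad m\frac{4l-2}{l+1}\,r^{-l-1}Y,\qquad0.$$
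Choose
$$f_l=\begin{cases}\frac12(l+1-s_l)r^{l-1}+\frac12(s_l-l+1)r^{l+1},&r<1,\\[2pt]\frac12(s_l+l+2)r^{-l}-\frac12(s_l+l)r^{-l-2},&r>1.\end{cases}$$
Then $f_l(1)=1$ and $f_l'(1)=s_l$ from both sides. So $\varphi_Y$ is continuous, and $\operatorname{div}_S\varphi_Y=-s_lY$ on $S$.

The tangential traction on $S$ is $m(g_l'-g_l+f_l)\nabla_SY$. Its coefficient is $\kappa((2l+1)s_l+l-1)/\Lambda$ inside and $-((2l+1)s_l+l+2)/\Lambda$ outside. We choose $s_l$ so that these have a common value $\tau_l$. This gives
$$s_l=-\frac{l+2-3\theta}{2l+1},\qquad\tau_l=-\frac{3\theta}\Lambda,\qquad g_l(1)=\frac{3(l+\theta)}{(2l+1)\Lambda}.\tag{3.1}$$
The stress jump of $\varphi_Y$ is then $\nu_lYn$, where
$$
\begin{aligned}
\nu_l&=\kappa\,\frac{(2l+3)(l-1)-3s_l}{l}+\frac{(2l-1)(l+2)-3s_l}{l+1}\\
&=\frac{\bigl(2(l^2-1)\kappa+2l^2+1\bigr)\bigl((2l^2+4l+3)\kappa+2l(l+2)\bigr)}{(1+\kappa)(2l+1)\Lambda}.
\end{aligned}\tag{3.2}
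$$

In particular $\nu_1=1/\lambda_0$. Take $v_0=\lambda_0\varphi_z$ and add $e\cdot x$ to its inner pressure. The resulting pair solves (2.3) with $f=e\mathbf 1_{D_1}$ and $F=0$. This is the Hadamard–Rybczynski solution, and it shows that $\mathcal F(0)=0$.

Let $T_0$ be its stress, and put $u_0=v_0-\lambda_0e$. On $S$,
$$u_0=-\gamma\nabla_Sz,\qquad[\partial_rv_0]=3(\kappa-1)\gamma\nabla_Sz,\qquad J:=[T_0]=6(\kappa-1)\gamma z\,(I-n\otimes n).\tag{3.3}$$
The first two identities follow from (3.1). For the third, the tangential block of $E(v_0)$ is $\gamma z(I-n\otimes n)$ on both sides, and $n\cdot E(v_0)n=-2\gamma z$. The condition $[T_0]n=0$ then determines the pressure jump.

### The derivative

**Lemma 4.** *Let $k_l=l/\sqrt{4l^2-1}$ and $\eta_1=0$. For $l\ge2$,*
$$(L_B\eta)_l=(l-1)(l+2)\eta_l+B\gamma\,(\alpha_lk_l\eta_{l-1}-\beta_lk_{l+1}\eta_{l+1}),\tag{3.4}$$
*where*
$$\alpha_l=\frac{2(l^2-4)\bigl((2l^2+4l+3)\kappa+2l(l+2)\bigr)}{l(2l+1)},$$
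$$\beta_l=\frac{(1+\kappa)^2(4l^4+8l^3)+(14l^2+10l-9)\kappa^2+(34l^2-40l-27)\kappa+20l^2+22l+18}{(1+\kappa)(2l+1)(l+1)}.$$

*Proof.* Let $(v_t,p_t,F_t)$ solve (2.3) for the shape $t\eta$ and the force $e\mathbf 1_{\Omega_1}$. Normalise the pressures smoothly in $t$, with $F_0=0$. By Lemma 3 we may differentiate at $t=0$. Put
$$\dot F=\partial_t(F_t\circ\Phi_{t\eta}),\qquad \dot\lambda=\partial_t\lambda(v_t),\qquad v'=\partial_t(v_t\circ\Phi_{t\eta})-\partial_t\Phi_{t\eta}\cdot\nabla v_0,$$
and define $p'$ in the same way as $v'$. Then $(v',p')$ solves the homogeneous Stokes system in each phase. Outside $D_2$ we have $v'\in L^6$ and $\nabla v'\in L^2$. Hence $v'=O(r^{-1})$, and $T'=T(v',p')$ is $O(r^{-2})$ up to a constant pressure [3, Theorem V.3.2].

On $S$, the interface moves with velocity $\eta n$, and the derivative of the normal is $-\nabla_S\eta$. Incompressibility gives $n\cdot\partial_ru_0=-\operatorname{div}_Su_0$. From $[\operatorname{div}T_0]=-e$ we obtain $[\partial_rT_0]n=-e-\operatorname{div}_SJ$. Differentiating the three interface conditions therefore gives
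$$[v']=-\eta[\partial_rv_0],\qquad v'\cdot n=\dot\lambda z+\operatorname{div}_S(\eta u_0),\qquad[T'n]=\dot Fn+\eta e+\operatorname{div}_S(\eta J).$$

Let $Y=Y_l$ with $l\ge2$. Green's formula for $v'$ and $\varphi_Y$ in the two phases reads
$$\int_S[T'n]\cdot\varphi_Y=\nu_l\int_SY\,v'\cdot n+\tau_l\int_S\nabla_SY\cdot[v'].$$
Insert the differentiated conditions and (3.3), and integrate by parts on $S$, using $Jn=0$. The result is
$$\int_S\dot FY=\gamma\int_S\eta\,\bigl(c_l\,zY+d_l\,\nabla_Sz\cdot\nabla_SY\bigr),$$
with
$$c_l=-\gamma^{-1}-6(\kappa-1)s_l,\qquad d_l=\nu_l-\gamma^{-1}g_l(1)-3(\kappa-1)\tau_l.$$
The Legendre recurrences are
$$zY_l=k_{l+1}Y_{l+1}+k_lY_{l-1},\qquad\nabla_Sz\cdot\nabla_SY_l=-lk_{l+1}Y_{l+1}+(l+1)k_lY_{l-1}.$$
They give (3.4) with $\alpha_l=c_l+(l+1)d_l$ and $\beta_l=ld_l-c_l$. Finally, (3.1) and (3.2) yield
$$-(1+\kappa)(2l+1)\,c_l=(12l+15)\kappa^2+(30l-3)\kappa+18(l+1),$$
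$$(1+\kappa)(2l+1)\Lambda\,d_l=(1+\kappa)^2(4l^4+8l^3+2l^2)-(17l+24)\kappa^2-(67l+24)\kappa-14l.$$
Substitution gives the stated formulas. ∎

The identity $\alpha_2=0$ reflects translation invariance. The signs of the remaining coefficients make $\mathcal F'(0)$ skew-symmetric in a weighted inner product, which leads to the next result.

**Proposition 5.** *For every $B\ge0$, the operator $L_B:Z^{9/2}\to Z^{5/2}$ is invertible, and $\|L_B^{-1}\|\le C(1+B)^5$.*

*Proof.* For $l\ge2$ we have $\alpha_{l+1}>0$ and $\beta_l>0$. Define positive weights by $h_2=1$ and $h_{l+1}\alpha_{l+1}=h_l\beta_l$. Lemma 4 gives
$$\alpha_{l+1}=2(1+\kappa)\bigl(l^2+\tfrac72l+O(1)\bigr),\qquad\beta_l=2(1+\kappa)\bigl(l^2+\tfrac12l+O(1)\bigr).$$
So $h_{l+1}/h_l=1-3/l+O(l^{-2})$, and therefore $cl^{-3}\le h_l\le Cl^{-3}$.

Let $\eta\in Z^{9/2}$ and $y=L_B\eta$. For $j\in\{0,10\}$, multiply (3.4) by $l^jh_l\eta_l$ and sum over $l\ge2$. All series converge absolutely, and we obtain
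$$\sum l^jh_l(l-1)(l+2)\eta_l^2+B\gamma\sum\bigl((l+1)^j-l^j\bigr)h_l\beta_lk_{l+1}\eta_l\eta_{l+1}=\sum l^jh_ly_l\eta_l.$$
For $j=0$ the second sum vanishes. Hence $|\eta|_{-1/2}\le C|y|_{-5/2}$, uniformly in $B$. For $j=10$ the coefficients of the second sum are $O(l^8)$. Hence
$$|\eta|_{9/2}^2\le C|y|_{5/2}^2+CB|\eta|_4^2.$$
Distinguishing $l\ge2CB$ from $l<2CB$ shows that $CBl^8\le\frac12l^9+C'B^{10}l^{-1}$. Combining these inequalities gives
$$|\eta|_{9/2}\le C(1+B)^5|y|_{5/2}.$$
Since $L_0$ is invertible, surjectivity follows by the method of continuity in $B$. ∎

## 4. Existence

### A linear problem with truncated convection

For $\varrho\ge1$ put $\chi_\varrho(x)=\chi(x/\varrho)$. We have $\|\nabla^i\chi_\varrho\|_3\le C$ for $1\le i\le3$. Sobolev's inequality therefore gives, uniformly in $\varrho$,
$$\|\nabla(\chi_\varrho v)\|_{H^k}\le C\|\nabla v\|_{H^k}\qquad(v\in\dot H^1,\ 0\le k\le2).$$

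Let $|\eta|_{9/2}\le\delta_0$, and let $w\in V_0$ satisfy $\nabla w\in H^1$. The field $b=\mathcal P_\eta w-\lambda(w)e$ is bounded, solenoidal and tangent to $\Gamma_\eta$. We seek $v\in V_\eta$ with
$$Q_\eta(v,\varphi)+\int a\,\bigl(b\cdot\nabla(\chi_\varrho v)\bigr)\cdot\chi_\varrho\varphi=\int_{\Omega_1}e\cdot\varphi\qquad(\varphi\in V_\eta).\tag{4.1}$$
The second term is a bounded bilinear form. It vanishes for $\varphi=v$, by integration by parts in each phase. Lax–Milgram gives a unique solution, and
$$Q_\eta(v,v)=\tfrac{4\pi}3\lambda(v).\tag{4.2}$$
Put $w^+=\mathcal P_\eta^{-1}v$. By (2.1), we have $\|\nabla v\|_2\le C$ and $\|\nabla w^+\|_2\le C_1$. The constant $C_1$ does not depend on $w$, $A$ or $\varrho$.

The field $v$ solves (2.2) with
$$f=e\mathbf 1_{\Omega_1}+G,\qquad G=-a\chi_\varrho\,b\cdot\nabla(\chi_\varrho v)\in L^2.$$
So $\nabla v\in H^1$ by Lemma 3. Assume now that $\|\nabla w\|_2\le C_1$. Interpolating $L^3$ between $L^2$ and $L^6$, we get
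$$\|G\|_2\le A\bigl(|\lambda(w)|\,\|\nabla(\chi_\varrho v)\|_2+\|\mathcal P_\eta w\|_6\|\nabla(\chi_\varrho v)\|_3\bigr)\le CA\|\nabla v\|_{H^1}^{1/2}.$$
By (2.4) and Young's inequality,
$$\|\nabla v\|_{H^1}\le C(1+A)^2,\qquad\|\nabla w^+\|_{H^1}\le C_2(1+A)^2.$$
The constant $C_2$ does not depend on $\|\nabla w\|_{H^1}$.

Assume in addition that $\|\nabla w\|_{H^1}\le C_2(1+A)^2$. Then $\|b\|_\infty+\|\nabla b\|_{H^1}\le C(1+A)^2$. Multiplication by $b$ is therefore bounded on $H^1$ and on $H^2$, with norm at most $C(1+A)^2$. Using this and (2.4) in turn gives
$$\|G\|_{H^1}\le CA(1+A)^4,\qquad\|\nabla v\|_{H^2}\le C(1+A)^5,$$
and then
$$\|G\|_{H^2}\le CA(1+A)^7,\qquad\|\nabla v\|_{H^3}+\|\nabla p\|_{H^2}\le C(1+A)^8.\tag{4.3}$$

### The fixed point

Define the new shape by
$$\eta^+=\eta-L_B^{-1}\bigl(\mathcal H(\eta)+B\mathcal F(\eta)+BN_\eta G\bigr).\tag{4.4}$$
For small $\delta_0$, the second derivatives of $\mathcal H$ and $\mathcal F$ are bounded on the ball $|\eta|_{9/2}\le\delta_0$. Taylor's theorem, Lemma 3, Proposition 5 and (4.3) give
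$$|\eta^+|_{9/2}\le C_3(1+B)^5\bigl((1+B)|\eta|_{9/2}^2+AB(1+A)^7\bigr).$$
Put $\delta_1=2C_3AB(1+A)^7(1+B)^5$. If $\varepsilon$ in (1.2) is small enough, then $\delta_1\le\delta_0$ and $C_3(1+B)^6\delta_1\le\frac12$. The map $(\eta,w)\mapsto(\eta^+,w^+)$ then preserves the set
$$\mathcal K=\bigl\{(\eta,w)\in Z^{9/2}\times V_0:\ |\eta|_{9/2}\le\delta_1,\ \|\nabla w\|_2\le C_1,\ \|\nabla w\|_{H^1}\le C_2(1+A)^2\bigr\}.$$
This set is closed, bounded and convex in the separable Hilbert space $Z^{9/2}\times\{w\in V_0:\nabla w\in H^1\}$. It is therefore compact and metrisable in the weak topology.

We shall use the following compactness property three times. Take any sequence $(\eta_j,w_j)\in\mathcal K$, any radii $\varrho_j\ge1$, and the associated solutions $(v_j,p_j)$. Normalise $p_j$ to have mean zero on each phase within $D_2$. By (4.3) and compact Sobolev embeddings, along a subsequence:

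* $(\eta_j,w_j)$ converges weakly, $\eta_j$ and $\Phi_{\eta_j}$ converge in $C^3$, and $w_j$ converges locally uniformly;
* $(v_j\circ\Phi_{\eta_j},\,p_j\circ\Phi_{\eta_j})$ converges in $C^2\times C^1$ on bounded subsets of each closed reference phase;
* the limits satisfy the same Sobolev bounds.

In particular, the equations (2.3), the kinematic condition, the curvature and the normal stress all pass to the limit.

First fix $\varrho$, and suppose that $(\eta_j,w_j)\rightharpoonup(\eta,w)$. By (2.6), every subsequential limit of $v_j$ solves (4.1) for $(\eta,w)$. By uniqueness, $w_j^+\rightharpoonup w^+$. The bracket in (4.4) equals $\Pi((H+BF)\circ\Phi_\eta)$. Along the sequence it is bounded in $Z^{5/2}$ and converges uniformly, so it converges weakly. Hence $\eta_j^+\rightharpoonup\eta^+$.

The map is thus weakly continuous on $\mathcal K$. The Schauder–Tychonoff theorem gives a fixed point for each $\varrho$. At a fixed point,
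$$b=v-\lambda(v)e,\qquad\Pi\bigl((H+BF)\circ\Phi_\eta\bigr)=0.\tag{4.5}$$

### Removing the truncation

Apply the compactness property to fixed points with $\varrho\to\infty$. The limit satisfies (1.3), the bulk equations and the two velocity conditions in (1.1). It also satisfies
$$[Tn]=Fn,\qquad\int_\Gamma F\,e\cdot n=0.$$
The volume is $4\pi/3$ because $\int_S\eta=0$. Since $v\in L^6$ and $\nabla v\in L^\infty$, the velocity tends to zero at infinity. By (4.2) and Fatou's lemma,
$$\|\nabla v\|_2^2\le C\lambda\le C.\tag{4.6}$$

By (4.5), $H+BF=t_0+t_1z$ on $\Gamma$ for some constants $t_0,t_1$. We eliminate $t_1$ by the force balance, following an idea of Solonnikov used in [2]. Multiply by $e\cdot n$ and integrate. Since $\int_\Gamma Hn=\int_\Gamma n=0$, we find
$$0=t_1\int_\Gamma z\,e\cdot n=t_1\int_{\Omega_1}\frac{1-z^2}r\,dx.$$
Hence $t_1=0$. Adding $t_0/B$ to the inner pressure gives $H+BF=0$. We have obtained a solution of (1.1).

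## 5. Completion of the proof of Theorem 1

Write $u=v-\lambda e$. Since $u$ is solenoidal and tangent to $\Gamma$, we have $\int_{\Omega_1}u\cdot\nabla u=0$.

### Speed and Reynolds number

Let $\varphi\in H^1(\mathbb R^3)$ be solenoidal, compactly supported and equal to $e$ near $\Gamma$. Testing (1.1) with $\varphi$ gives
$$\tfrac{4\pi}3=Q_\eta(v,\varphi)+\int a\,(u\cdot\nabla u)\cdot\varphi.\tag{5.1}$$
By (2.1) and (4.6), $\|u\|_{H^1(D_3)}^2\le C\lambda$. The choice $\varphi=\mathcal Ce$ gives $1\le C(\lambda^{1/2}+A\lambda)$. Hence $\lambda\ge c/(1+A)$.

To prove (1.4) we use a logarithmic cut-off of Hopf type on both sides of $\Gamma$. Fix a smooth function $\zeta$ with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. For $N\ge2$ put
$$\vartheta(t)=\zeta\bigl(N^{-1}\log(1/|t|)\bigr),\qquad d=r-R_\eta(\omega),\qquad X=\tfrac12\,e\times x,$$
$$\psi=\operatorname{curl}(\vartheta(d)X)=\vartheta(d)\,e+\vartheta'(d)\,\nabla d\times X.$$
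The field $\psi$ equals $e$ near $\Gamma$ and is supported in $\{|d|\le\exp(-N)\}$. Moreover,
$$|t\vartheta'(t)|\le C/N,\qquad\|\vartheta(d)\|_3\le C/N,\qquad\|\nabla\psi\|_2\le C\exp(4N).$$

We have $u\cdot\nabla u=\nabla\frac{|u|^2}2+\operatorname{curl}u\times u$. The gradient term integrates to zero against $\psi$, because $u$ is continuous across $\Gamma$. Also $u\cdot X=0$, because $u$ has no swirl. Therefore
$$\int(u\cdot\nabla u)\cdot\psi=\int\vartheta(d)\,(\operatorname{curl}u\times u)\cdot e-\int\vartheta'(d)\,(\operatorname{curl}u\cdot X)(u\cdot\nabla d).$$
The function $u\cdot\nabla d$ vanishes on $\Gamma$. Hardy's inequality along rays bounds the $L^2$ norm of $(u\cdot\nabla d)/d$ on $\{|d|<1/4\}$ by $C\|u\|_{H^1(D_2)}$. Both integrals on the right are thus at most $C\lambda/N$ in modulus.

Now use (5.1) with
$$\varphi=\psi\ \text{ in }\Omega_2,\qquad\varphi=e+\frac{a_2}{a_1}(\psi-e)\ \text{ in }\Omega_1.$$
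Because $\int_{\Omega_1}u\cdot\nabla u=0$, the convective term equals $a_2\int_{\mathbb R^3}(u\cdot\nabla u)\cdot\psi$. We obtain
$$1\le C(1+a_2/a_1)\exp(4N)\,\lambda^{1/2}+Ca_2\lambda/N.$$
One of the two terms on the right is at least $1/2$. Choosing $N=2+\frac1{16}\log a_2$ gives (1.4).

### Analyticity

We use Morrey's theorem [9, §§6.7–6.8] in the following form; see also [6, Chapter VI, §3].

Consider an analytic nonlinear system in a half-ball, with analytic boundary conditions on the flat part. Let the Douglis–Nirenberg weights be $t_j$ for the unknowns, nonpositive for the equations, and negative for the boundary conditions. Suppose that the $j$th component of a solution belongs to $C^{t_j,\alpha}$ up to the flat boundary, for some $\alpha>0$. If the principal linearisation at the origin is elliptic and satisfies the complementing condition, then the solution is analytic up to the boundary near the origin. The corresponding interior statement requires only ellipticity.

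By Sobolev embedding, $\Gamma\in C^{3,1/2}$ and $(v,p)\in C^{2,1/2}\times C^{1,1/2}$ up to $\Gamma$. Near a point of $\Gamma$, choose coordinates in which $\Omega_1=\{x_3<h(x')\}$, with $h(0)=0$ and $\nabla h(0)=0$. Let $\Psi\in C^{3,1/2}$ be a harmonic extension of $h$ to an upper half-ball. After subtracting a multiple of $y_3$, we have $\nabla\Psi(0)=0$.

In the spirit of Kinderlehrer, Nirenberg and Spruck [5], pull both phases back to a small upper half-ball by the maps $y\mapsto(y',\pm y_3+\Psi(y))$. Together with $\Delta\Psi=0$, this gives an analytic system for $(v^\pm,p^\pm,\Psi)$. Assign the following weights:

* $2,1,3$ to the unknowns $v^\pm,p^\pm,\Psi$;
* $0$ to the momentum equations, and $-1$ to the divergence equations and to $\Delta\Psi=0$;
* $-2$ to the four velocity conditions, and $-1$ to the three stress conditions.

The principal linearisation at the origin consists of two Stokes systems and one Laplace equation. It is elliptic of total order $14$, and there are seven boundary conditions. Undo the reflection, and call the linearised unknowns $(V,P,\phi)$. The boundary conditions are
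$$[V]=0,\qquad V_3=u(0)\cdot\nabla'\phi,\qquad B\,[T(V,P)e_3]=(\Delta'\phi)\,e_3.$$
To check the complementing condition, consider a solution proportional to $\exp(i\xi\cdot x')$, with $\xi\neq0$, that decays away from the interface. Integration by parts in $x_3$ gives
$$\int_{\mathbb R}2m|E(V)|^2\,dx_3=[T(V,P)e_3]\cdot\overline V=iB^{-1}|\xi|^2\,(\xi\cdot u(0))\,|\phi(0)|^2.$$
The left side is real and the right side is purely imaginary, so $V=0$. The momentum equation then gives $P=0$. The stress condition gives $\phi=0$ on the boundary, and hence everywhere. Morrey's theorem applies and proves (i).

### Behaviour at infinity

We use the theorem of Babenko and Galdi [3, Theorems X.6.4 and X.8.1], as in [2]. It applies to any solution of the unforced steady Navier–Stokes equations in a smooth exterior domain that is smooth up to the boundary and satisfies $\nabla v\in L^2$, $v\to0$ and $a_2\lambda\neq0$. No smallness is required. Such a solution has the integrability stated in (iii), and
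$$v=\mathcal O\mathcal M+O(|x|^{-3/2+\delta}),\qquad\mathcal M=-\int_\Gamma\bigl(T|_{\Omega_2}\,n-a_2\,v\,(u\cdot n)\bigr).$$
In our case $\lambda>0$, $u\cdot n=0$ and $\int_\Gamma[Tn]=0$. Hence
$$\mathcal M=-\int_{\Omega_1}\operatorname{div}T=\int_{\Omega_1}(e-a_1u\cdot\nabla u)=\tfrac{4\pi}3e.$$
This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

**Step 1: a reciprocal identity.** Let $Y=Y_l$ with $l\ge2$, and let $f\in H^2$ be symmetric and compactly supported. We claim that
$$\int_SY\,N_\eta f=-\int f\cdot\varphi_Y+O_l\bigl(|\eta|_{9/2}\|f\|_{H^2}\bigr).\tag{6.1}$$
Let $v$ solve (2.2), and put $u=v-\lambda(v)e$. By (2.6),
$$Q_\eta(v,\varphi_Y)=\int f\cdot\varphi_Y+\int_{\Gamma_\eta}F\,\varphi_Y\cdot n,\qquad Q_0(\varphi_Y,v)=\nu_l\int_SY\,u\cdot\omega.$$
Normalise the pressure as in Section 4. Then (2.5) gives $\|u\|_{W^{1,\infty}(D_2)}+\|F\|_{L^\infty}\le C\|f\|_{H^2}$. Each of the following quantities is therefore bounded by the error term in (6.1):

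* $Q_0(\varphi_Y,v)$, because $u\cdot n=0$ on $\Gamma_\eta$;
* $(Q_\eta-Q_0)(v,\varphi_Y)$, because the two viscosity functions differ on a set of volume $O(|\eta|_{9/2})$;
* $\int_{\Gamma_\eta}F\varphi_Y\cdot n-\int_SY\,(F\circ\Phi_\eta)$, because $\varphi_Y$ is Lipschitz and $\varphi_Y\cdot\omega=Y$ on $S$.

This proves (6.1).

**Step 2: the inertial forcing.** We claim that for every symmetric harmonic $Y$ of degree at least two,
$$\int a\,(u_0\cdot\nabla u_0)\cdot\varphi_Y=W\int_SP_2Y.\tag{6.2}$$
We use the identities
$$u_0\cdot\nabla u_0=\nabla\tfrac{|u_0|^2}2+\operatorname{curl}u_0\times u_0,\qquad|\nabla_Sz|^2=\tfrac23(1-P_2),\qquad z\nabla_Sz=\tfrac13\nabla_SP_2.$$
By (3.3), the gradient term contributes
$$(a_1-a_2)\int_S\tfrac12|u_0|^2\,Y=(a_2-a_1)\frac{\gamma^2}3\int_SP_2Y.$$
There is no contribution from infinity, since $(|u_0|^2-\lambda_0^2)\varphi_Y=O(r^{-3})$.

Inside the sphere, $u_0=\gamma\bigl((1-2r^2)e+(e\cdot x)x\bigr)$, and
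$$\operatorname{curl}u_0\times u_0=\tfrac52\gamma^2\,\nabla\bigl((1-r^2)(r^2-(e\cdot x)^2)\bigr).$$
The potential vanishes on $S$, so this term contributes nothing.

Outside the sphere,
$$u_0=\lambda_0\bigl((f_1-1)z\omega+(g_1-1)\nabla_Sz\bigr),\qquad\operatorname{curl}u_0=-\frac{\omega\times\nabla_Sz}{3r^2}.$$
Hence
$$\operatorname{curl}u_0\times u_0=\frac{\lambda_0}{3r^2}\bigl((g_1-1)|\nabla_Sz|^2\omega-(f_1-1)z\nabla_Sz\bigr).$$
This field contains only the degrees $0$ and $2$. Its contribution is $a_2\int_SP_2Y$ multiplied by
$$I=-\frac{\lambda_0}3\int_1^\infty\Bigl(\frac23(g_1-1)f_2+2(f_1-1)g_2\Bigr)dr.$$
For $r>1$, the profiles of Section 3 are
$$f_1=\frac{2+\theta}{2r}-\frac\theta{2r^3},\quad g_1=\frac{2+\theta}{4r}+\frac\theta{4r^3},\quad f_2=\frac{16+3\theta}{10r^2}-\frac{3(2+\theta)}{10r^4},\quad g_2=\frac{2+\theta}{10r^4}.$$
Direct integration gives
$$\int_1^\infty(g_1-1)f_2\,dr=\frac{\theta^2+3\theta-43}{40},\qquad\int_1^\infty(f_1-1)g_2\,dr=\frac{\theta^2-4}{240}.$$
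So $I=\lambda_0(30-2\theta-\theta^2)/120$. Using $\lambda_0(2+\theta)=2/3$, one finds that $a_2I+(a_2-a_1)\gamma^2/3$ is the number $W$ in (1.5). This proves (6.2).

**Step 3: passage to the limit.** Each solution constructed in Theorem 1 is a limit of truncated fixed points, with convergence of $\lambda$ and with convergence of $\eta$ in $C^3$. By a diagonal argument, it suffices to treat sequences of truncated fixed points with
$$A_j\to0,\qquad0<B_j\le B_0,\qquad\varrho_j\to\infty.$$
It is enough to prove the conclusion along a subsequence of any such sequence. We may therefore assume that $B_j\to B_*$ and $a_{i,j}/A_j\to\bar a_i$. Since $W$ is linear in $(a_1,a_2)$, the quotient $W_j/A_j$ converges to the corresponding value $\bar W$.

We have $|\eta_j|_{9/2}=O(A_jB_j)$ and $\|G_j\|_{H^2}=O(A_j)$. By the compactness property of Section 4, the velocities converge to the unique solution of (2.2) for the sphere with force $e\mathbf 1_{D_1}$. This solution is $v_0$. In particular, $\lambda_j\to\lambda_0$.

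The fields $G_j/A_j$ are bounded in $H^2$ and converge almost everywhere to $-\bar a\,u_0\cdot\nabla u_0$. They therefore converge weakly in $L^2$. For $l\ge2$ we have $\varphi_{Y_l}\in L^2$. Lemma 3, (6.1) and (6.2) now give
$$N_{\eta_j}(G_j/A_j)\rightharpoonup\bar WP_2\qquad\text{in }Z^{5/2}.$$
The fixed-point equation (4.4) and Taylor's theorem give
$$L_{B_j}\eta_j=-B_jN_{\eta_j}G_j+O(A_j^2B_j^2)\qquad\text{in }Z^{5/2}.$$
By Proposition 5, $L_B^{-1}$ depends continuously on $B\ge0$ in operator norm. Hence
$$\frac{\eta_j}{A_jB_j}+\frac{W_j}{A_j}L_{B_j}^{-1}P_2\rightharpoonup0\qquad\text{in }Z^{9/2}.$$
The embedding $Z^{9/2}\subset C^3(S)$ is compact, so the convergence is strong in $C^3(S)$. ∎
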